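\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pub}{\mathrm{pub}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\bx}{Box}

\begin{document}

\title{A Separation of Testability from Decodability\\ by Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
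\maketitle

\begin{abstract}
Viderman (2011) used tensor products to build codes that are both locally testable and efficiently decodable. We show that the second property does not follow from the first. The separation holds for binary linear codes that have the following properties, with all constants fixed once and for all:
\begin{itemize}
\item rate as close to $1$ as desired, and constant relative distance;
\item a parity-check matrix with bounded row and column weights;
\item strong local testability, with constant soundness, by reading one random check.
\end{itemize}
Unless $k$-Clique has a randomized fixed-parameter algorithm, there is no $\eta>0$ for which a polynomial-time algorithm corrects an $\eta$ fraction of errors in all such codes.

Furthermore, if discrete logarithms on elliptic curves are exponentially hard, then there is a single explicit family of such codes that polynomial-size circuits cannot decode from any constant fraction of errors.
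\end{abstract}

\section{Introduction}\label{sec:intro}

A code is locally testable (an LTC) if membership in it can be checked by reading a few random symbols. In the strong form of this notion \cite{GS06}, every word must be rejected with probability proportional to its distance from the code. Such a tester tells the receiver roughly how many errors have occurred. It is natural to expect that the receiver can also find them when there are few.

The known constructions support this expectation. Ben-Sasson and Sudan \cite{BS06} proved that tensor powers of codes with very large distance are testable. Viderman \cite{Vid11} removed the distance requirement. Starting from Spielman's codes \cite{Spi96}, he obtained codes of constant rate and distance that are testable with $n^{\epsilon}$ queries and decodable in linear time. Codes with constant rate, distance and query complexity were later found by Dinur, Evra, Livne, Lubotzky and Mozes \cite{DELLM22} and by Panteleev and Kalachev \cite{PK22}. In \cite{DELLM22}, testability is proved by analyzing a correction algorithm.

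There are general results in the same direction. Sipser and Spielman \cite{SS96} correct a linear number of errors whenever the parity checks expand well enough. Delfosse, Londe and Beverland \cite{DLB21} showed that testability alone gives a decoder: their algorithm corrects $n^{\alpha}$ errors, for some $\alpha>0$, in any good LTC with bounded-degree checks. This leaves the following question.

\begin{quote}
\emph{Can every good LTC be decoded from a constant fraction of errors in polynomial time?}
\end{quote}

Existing hardness results do not answer it. Decoding general linear codes is NP-hard \cite{BMT78}, even below the minimum distance \cite{DMS03}. Very recently Kudria and Luo \cite{KL26} proved randomized NP-hardness at every constant fraction of the minimum distance. These results do not require local testability, and there are two obstacles to adding it. First, the distance from a word to a good LTC is easy to approximate within a constant factor, so the usual gap problems are easy. Second, the standard way to make a code testable is to append proofs of proximity. If the proofs are correct, they help the decoder. If they are withheld, the fraction of errors is at least their relative length, and making that length small spoils the soundness. We need the fraction of errors to tend to zero while the soundness stays fixed.

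We give a negative answer in two forms. Corollary~\ref{cor:clique} rules out a decoder that receives the parity-check matrix as part of its input, assuming that $k$-Clique has no randomized fixed-parameter algorithm. Corollary~\ref{cor:explicit} gives one explicit family of good LTCs that cannot be decoded even with unlimited preprocessing, assuming exponential hardness of elliptic-curve discrete logarithms. Earlier hardness results for fixed codes, such as \cite{BN90} and the reduction from discrete logarithms in \cite{CW07}, do not concern radii far below the minimum distance.

Both corollaries follow from one reduction, which has three steps.
\begin{enumerate}
\item We represent a solution of a search problem by its point mass, and record a measure by its moments in a tensor product of Reed--Muller codes. The resulting base code has a hidden error of small weight. It also has a \emph{repair property}: a word whose pairwise inconsistencies all involve a few coordinates is close to a codeword. The loss in the repair does not depend on the distance of the code.
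\item We arrange random subsets of the coordinates in $L$ levels of rapidly decreasing density and geometrically increasing weight. The repair property yields a tester whose soundness is an absolute constant, while the hidden error has weight $O(2^{-L})$.
\item We pass to the binary alphabet and to bounded degree, losing only absolute constants.
\end{enumerate}
Recovering a sparse superposition of assignments from low-degree moments is an idea from PCP constructions \cite{DG15,KS14}. The second step uses a plurality argument familiar from agreement testing \cite{DR06}. The third step follows the linear inner proof systems of Goldreich and Sudan \cite{GS06}, and we prove the version that we need.

The results have some limits. We do not prove NP-hardness, and the range between $n^{\alpha}$ errors and $\eta n$ errors remains open. Also, the hard code that we build has low rate, and high rate is obtained by a direct sum with a code from \cite{DELLM22}.

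\paragraph{Organization of the paper.} Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:results} states the reduction and derives the two corollaries. Section~\ref{sec:proof} proves the reduction, except for the passage to the binary alphabet, which is carried out in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

We write $\F$ for the field with two elements, $|x|$ for Hamming weight, and $\dist(x,C)$ for the Hamming distance from $x$ to $C$. All alphabets are vector spaces over $\F$ and all codes are $\F$-linear. The restriction of a word or a code to a set $S$ of coordinates is written $x|_S$ or $C|_S$.

\subsection{Locally testable codes}

\begin{definition}[Good LTC]
A binary matrix $H$ with $n$ columns is an \emph{$(R,\delta,\epsilon,w)$-LTC} if its rows and columns have weight at most $w$, the code $C=\ker H$ has rate at least $R$ and relative distance at least $\delta$, and
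\[ |Hx|\ \ge\ \epsilon\cdot\dist(x,C)\qquad\text{for all }x\in\F^n. \]
\end{definition}

Reading a random nonzero row is then a $w$-query strong tester with soundness $\epsilon/w$. Since also $|Hx|\le w\cdot\dist(x,C)$, the syndrome weight approximates the distance to the code within the factor $w/\epsilon$. To \emph{correct an $\eta$ fraction of errors} means to find a nearest codeword to any given $y$ with $\dist(y,C)\le\eta n$.

\begin{theorem}[\cite{DELLM22}]\label{thm:c3}
For every $R<1$ there are $\delta,\epsilon>0$ and $w$ such that, given $N$, one can construct in time $N^{O(1)}$ an $(R,\delta,\epsilon,w)$-LTC of length at least $N$.
\end{theorem}

The tester of \cite{DELLM22} checks that a random constant-size view lies in a linear code, and each bit lies in boundedly many views. Writing out these local checks gives the matrix form above.

\subsection{Systems of checks}

A \emph{$q$-ary system} consists of variables, each with its own alphabet, and a multiset of checks. A check has $q$ \emph{slots}, each occupied by a variable (repetitions are allowed), and specifies a subspace of allowed value tuples. Every variable occupies some slot. The \emph{weight} of a variable is the fraction of all slots that it occupies.

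For an assignment $x$, let $\|x\|$ be the total weight of its nonzero variables, and let $\rej(x)$ be the fraction of checks that it fails. A \emph{solution} is an assignment with $\rej(x)=0$. The system is \emph{$\epsilon$-sound} if for every $x$ there is a solution $c$ with $\rej(x)\ge\epsilon\|x-c\|$. Its \emph{distance} is the least value of $\|c\|$ over nonzero solutions. Note that at most a $q\|x-c\|$ fraction of the checks contain a variable on which $x$ and $c$ differ.

\subsection{List problems}

\begin{definition}[List problem]
A \emph{list problem} has $B$ blocks. Block $i$ takes a value in a nonempty list $\Sigma_i\subseteq\F^r$, and $M=\sum_i|\Sigma_i|$. There is also a set of affine functions $\Phi:(\F^r)^B\to\F$, called \emph{equations}. The first $b\ge1$ blocks are \emph{public}. Some equations that depend only on public blocks are marked as public.

Let $X\subseteq\prod_{i\le B}\Sigma_i$ be the set of common zeros of all equations, and let $T\subseteq\prod_{i\le b}\Sigma_i$ be the set of common zeros of the public equations. The problem is \emph{bijective} if projection onto the public blocks is a bijection from $X$ to $T$. In that case $a(t)\in X$ denotes the preimage of $t\in T$.
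\end{definition}

After removing linearly dependent equations we may assume that there are $O(rB)$ of them.

\section{Main Results}\label{sec:results}

Our main theorem reduces the computation of $a(t)$ to decoding. The point is that $\delta$, $\epsilon$ and $w$ do not depend on $L$, and that the exponent of $M$ does not depend on $B$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $0<R<1$ there are constants $\delta,\epsilon>0$ and $w,K$, and a computable function $g$, such that the following holds. Suppose that we are given a bijective list problem and an integer $L\ge1$, and put
\[ N=\Bigl(M\,(r+2)^{g(B,L)}\Bigr)^{2^L}. \]
\begin{enumerate}
\item In time $N^{O(1)}$ one can construct an $(R,\delta,\epsilon,w)$-LTC $H$ of length $n\ge N$.
\item Given also $t\in T$, in time $N^{O(1)}$ one can compute a word $y_t$ that is within distance $K2^{-L}n$ of some codeword $c_t\in\ker H$.
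\item Given also $c_t$, in time $N^{O(1)}$ one can compute $a(t)$.
\end{enumerate}
The algorithms are deterministic, and the implied constants depend only on $R$.
\end{theorem}

We prove the theorem in Section~\ref{sec:proof}. In the rest of this section $R,\delta,\epsilon,w,K$ are as in the theorem. When $K2^{-L}<\delta/2$, the codeword $c_t$ is the unique nearest codeword to $y_t$.

\subsection{No decoder for all good LTCs}

\begin{corollary}\label{cor:clique}
Suppose that for some $\eta>0$ there is a randomized polynomial-time algorithm that, given any $(R,\delta,\epsilon,w)$-LTC $H$ and a received word, corrects an $\eta$ fraction of errors with probability at least $2/3$. Then $k$-Clique on $v$-vertex graphs has a randomized algorithm with running time $f(k)\,v^{O(1)}$ for a computable $f$.
\end{corollary}

The conclusion would give randomized fixed-parameter algorithms for all of W[1], and would refute the randomized Exponential Time Hypothesis (see \cite{CFK15}).

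\begin{proof}
It suffices to treat the multicolored version of $k$-Clique \cite{CFK15}. Label the vertices by distinct binary strings of length $\lceil\log v\rceil$, and let $r=2\lceil\log v\rceil$. Use one public block with the list $\{0\}$ and no public equations, so that $T=\{0\}$. For each pair of colors, use a block that lists the edges between these colors as pairs of labels. If such a list is empty, there is no clique. The equations say that any two blocks that share a color give it the same label. Thus $B=1+\binom k2$, $M\le v^2+1$, and $X$ is the set of multicolored cliques.

Add random affine equations as in Valiant and Vazirani \cite{VV86}. If there is a clique, then with probability $\Omega(1/(rB))$ exactly one survives, and the problem is then bijective. Fix $L$ with $K2^{-L}<\min(\eta,\delta/2)$. Run the algorithms of Theorem~\ref{thm:main} and the decoder, each with its time bound enforced, and accept only if the output is a clique. After $O(rB)$ independent trials, a clique is found with probability at least $2/3$ if there is one.

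The running time is polynomial in $N$, and $L$ does not depend on $k$. Since $(r+2)^{g(B,L)}\le f'(k)\,v$ for a computable $f'$, the bound follows.
\end{proof}

Under the same assumption, no polynomial-time algorithm finds a codeword within any constant factor of the optimal distance for all these codes, although the syndrome weight estimates that distance within a constant factor.

\subsection{An explicit family with no decoder}

For each large $m$, let $E_m$ be the group of points of an elliptic curve over an $m$-bit prime field. Assume that $E_m$ has known prime order, and let $G_m$ be a generator. We say that these curves are \emph{exponentially hard} if no circuit family of size $2^{o(m)}$ computes discrete logarithms to the base $G_m$ for all large $m$.

\begin{corollary}\label{cor:explicit}
There is a sequence of $(R,\delta,\epsilon,w)$-LTCs $H_m$ of lengths $n_m\to\infty$, computable from $(E_m,G_m)$ in time $n_m^{O(1)}$, with the following property. If the curves are exponentially hard, then there is no $\eta>0$ for which circuits of size $n_m^{O(1)}$ correct an $\eta$ fraction of errors in $\ker H_m$ for all large $m$.
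\end{corollary}

\begin{proof}
Let $k\le m$ be a parameter, and call a string of $s=\lceil m/k\rceil$ bits a word. Consider circuits whose gates are arbitrary functions from at most three words to one word. Schoolbook arithmetic modulo the field prime, comparison and selection each take $k^{O(1)}$ gates. Hence so does addition of points in projective coordinates, including the exceptional cases.

There is therefore a circuit $\mathcal A(t)$ with $k^{O(1)}$ gates that tests whether $t$ is an affine point of the curve, written with reduced residues. There is also a circuit $\mathcal B(t,z)$ with $k^{O(1)}$ gates that tests whether $0<z<|E_m|$ and $zG_m=t$. Indeed, $zG_m=\sum_i z_i2^{si}G_m$, where the $z_i$ are the $O(k)$ words of $z$, and each summand is a function of one word. All gate tables can be computed in time $2^{O(s)}m^{O(1)}$.

Form a list problem with a block for each input word and a block for each gate. An input block lists all words, and a gate block lists the graph of its function. The equations say that the two ends of every wire carry the same word and that both circuits accept. The blocks and equations belonging to $t$ and $\mathcal A$ are public. Every affine point has exactly one logarithm, so the problem is bijective and $a(t)$ contains that logarithm. We have $r=4s$ and $M\le B2^{3s}$. By adding blocks with singleton lists, we may take $B=k^{O(1)}$ to depend only on $k$.

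Put $L=\lfloor\frac12\log_2k\rfloor$, and let $k=k(m)$ tend to infinity slowly enough that $2^L(g(B,L)+B)\le\sqrt m$. Then
\[ \log N=O\bigl(m/\sqrt k+\sqrt m\log m\bigr)=o(m). \]
Let $H_m$ be the matrix given by Theorem~\ref{thm:main}, so that $n_m=2^{o(m)}$. For fixed $\eta$ and large $m$ we have $K2^{-L}<\min(\eta,\delta/2)$. Composing a polynomial-size decoder with items 2 and 3 of the theorem would give circuits of size $2^{o(m)}$ for discrete logarithms.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a bijective list problem, and let
\[ \psi(j)=j+Bj^B. \]

\subsection{Preliminary notation: measures, boxes and moments}

Let $\Omega=\prod_i\Sigma_i$. The coordinates of the base code are the $M$ elements of $U=\bigcup_iU_i$, where $U_i=\{i\}\times\Sigma_i$. For $u=(i,\sigma)$, let $1_u:\Omega\to\F$ be the indicator of $a_i=\sigma$. We call $u$ public if $i\le b$. For $Y\subseteq U$ put $Y_i=\{\sigma:(i,\sigma)\in Y\}$ and $\bx(Y)=\prod_iY_i$.

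A \emph{measure} is a function $\lambda:\Omega\to\F$. It acts on functions by $\lambda(f)=\sum_a\lambda(a)f(a)$, and every linear functional on $\F^\Omega$ has this form. The product of a function and a measure is taken pointwise. We write $\delta_a$ for the point mass at $a$.

Let $P_i^e$ be the space of functions on $\Sigma_i$ given by polynomials of degree at most $e$ in the $r$ bits. Put
\[ \cP^e=\bigotimes_{i\le B}P_i^e,\qquad \cP^e_\pub=\bigotimes_{i\le b}P_i^e, \]
and regard both as spaces of functions on $\Omega$. Every equation $\Phi$ satisfies $\Phi^2=\Phi$ and $\Phi\,\cP^{e-1}\subseteq\cP^e$.

\begin{fact}\label{fact:interp}
If $|Y|\le e+1$, then every function on $Y_i$ is the restriction of an element of $P_i^e$. Consequently, a measure that is supported on $\bx(Y)$ and vanishes on $\cP^e$ is zero.
\end{fact}

Indeed, a product of at most $e$ affine functions separates one point of $Y_i$ from the others.

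\subsection{The proof itself}

A word $z=(z_u)_{u\in U}$ is \emph{consistent outside $Z$} with a code if, for all $u,v\in U\setminus Z$ (possibly equal), some codeword agrees with $z$ at both $u$ and $v$.

\begin{proposition}[Base code]\label{prop:base}
For every $d\ge2$, one can construct in time polynomial in $M(r+2)^{dB}$ a code $C_0$ with coordinate set $U$ and the following properties.
\begin{enumerate}
\item[(i)] Every nonzero codeword has more than $d$ nonzero coordinates.
\item[(ii)] If $|Z|<d$ and $z$ is consistent outside $Z$ with $C_0$, then some codeword differs from $z$ in at most $\psi(|Z|)$ coordinates.
\item[(iii)] Given $t\in T$, one can compute within the same time bound a word $y$ such that, for some $c\in C_0$, the support of $y-c$ is exactly $\{(i,a(t)_i):i\le B\}$.
\end{enumerate}
\end{proposition}

The function $\psi$ does not depend on $d$. This is what makes the next lemma possible.

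\begin{lemma}[Main Lemma]\label{lem:main}
For every $L\ge1$ there is an integer $d\ge2$, computable from $B$ and $L$, with the following property. From a code $C_0$ satisfying (i) and (ii), one can construct a $3$-ary system $\cS$ and a linear bijection $c\mapsto\bar c$ from $C_0$ onto its solutions, such that $\cS$ is $10^{-4}$-sound and has distance at least $1/12$.

Moreover, from any word $y$ one can compute an assignment $\bar y$ such that $\|\bar y-\bar c\|\le4\cdot2^{-L}$ whenever $c\in C_0$ differs from $y$ in at most $B$ coordinates. All running times are polynomial in $(Md)^{2^L}$ and the size of $C_0$.
\end{lemma}

\begin{proposition}[Binary alphabet]\label{prop:binary}
There are absolute constants $\epsilon_1,\delta_1>0$ and $w_1,K_1$ with the following property. From a $3$-ary, $10^{-4}$-sound system of distance at least $1/12$, one can construct in polynomial time a binary matrix $H_1$ with $n_1$ columns, and a polynomial-time map $x\mapsto\hat x$ from assignments to $\F^{n_1}$, such that:
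\begin{itemize}
\item $H_1$ is a $(0,\delta_1,\epsilon_1,w_1)$-LTC;
\item the map restricts to a linear bijection from the solutions onto $\ker H_1$;
\item $|\hat x-\hat c|\le K_1\|x-c\|\,n_1$ for every assignment $x$ and every solution $c$.
\end{itemize}
For any integer $m\ge1$, the length $n_1$ can be replaced by $mn_1$, at a cost polynomial in $m$.
\end{proposition}

Proposition~\ref{prop:base} is proved in Section~\ref{sec:base}, Lemma~\ref{lem:main} in Section~\ref{sec:levels}, and Proposition~\ref{prop:binary} in Section~\ref{sec:aux}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ from Lemma~\ref{lem:main} and put $g(B,L)=dB$. Apply the three statements in order to obtain $H_1$ of length $n_1$.

Let $\theta=(1-R)/2$. By Theorem~\ref{thm:c3}, construct an LTC $H_2$ of rate at least $(1+R)/2$ and length $n_2\ge\max(N,n_1/\theta)$. Multiply the length of $H_1$ by $\lfloor\theta n_2/n_1\rfloor$, so that it lies between $\theta n_2/2$ and $\theta n_2$. Let $H$ be the block-diagonal matrix with blocks $H_1$ and $H_2$. Its rate is at least $\frac{(1+R)/2}{1+\theta}\ge R$. Both blocks have length $\Theta(n)$, and both syndrome weight and distance to the code add over the blocks. Hence $H$ is an $(R,\delta,\epsilon,w)$-LTC with constants that depend only on $R$.

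Given $t$, take $y$ and $c$ from property (iii). Let $y_t$ and $c_t$ be the images of $\bar y$ and $\bar c$ under Proposition~\ref{prop:binary}, padded with zeros in the second block. Then $|y_t-c_t|\le4K_12^{-L}n$. From $c_t$ we recover $c$ by linear algebra, and the support of $y-c$ reveals $a(t)$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:base}}\label{sec:base}

For $u\in U$ let
\[ \cG_u=\operatorname{span}\{1_u1_vf:\ v\in U,\ f\in\cP^d\}. \]
This space contains $1_u\cP^d$ and has dimension at most $M(r+1)^{dB}$. The alphabet at coordinate $u$ is the dual space of $\cG_u$. A measure $\lambda$ gives the word $x(\lambda)=(\lambda|_{\cG_u})_{u\in U}$. One may picture this word as a symmetric $U\times U$ array of moment vectors, with row $u$ as the symbol at $u$.

A word $z$ is \emph{symmetric outside $Z$} if $z_u$ and $z_v$ agree on $1_u1_v\cP^d$ for all $u,v\notin Z$.

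\begin{claim}\label{clm:extend}
If $|Z|\le d+1$ and $z$ is symmetric outside $Z$, then there is a measure $\lambda$ such that $x(\lambda)$ agrees with $z$ outside $Z$.
\end{claim}

\begin{proof}
Let $J_i$ be the space of functions on $\Sigma_i$ that vanish on $Z_i$. By Fact~\ref{fact:interp}, $J_i+P_i^d=\F^{\Sigma_i}$. Extend a basis of $J_i\cap P_i^d$ to a basis of $J_i$ and to a basis of $P_i^d$. The union is a basis of $\F^{\Sigma_i}$ in which every element lies in $J_i$ or in $P_i^d$. The products $f=\bigotimes_lf_l$ of these basis elements form a basis of $\F^\Omega$. Call the factor $f_l$ \emph{low} if it lies in $P_l^d$.

The spaces $\cG_u$ with $u\in U_i\setminus Z$ have disjoint supports. So the symbols $z_u$ define a functional $\lambda_i$ on their direct sum $A_i$. The space $A_i$ is spanned by the basis products in which $f_i\in J_i$ and at most one of the other factors is not low. It therefore suffices to show that $\lambda_i(f)=\lambda_{i'}(f)$ for every basis product $f\in A_i\cap A_{i'}$ with $i\ne i'$. We can then define $\lambda$ on the basis, with value zero on products that lie in no $A_i$.

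Suppose first that all factors outside $\{i,i'\}$ are low. Then $f$ is a sum of elements of the spaces $1_u1_v\cP^d$ with $u\in U_i\setminus Z$ and $v\in U_{i'}\setminus Z$. The equality follows from symmetry.

Otherwise some factor $f_l$ with $l\notin\{i,i'\}$ is not low. Since $f$ lies in both $A_i$ and $A_{i'}$, all its other factors are low. By the choice of basis, $f_l\in J_l$, and so $f\in A_l$. The first case applies to the pairs $(i,l)$ and $(i',l)$, and gives $\lambda_i(f)=\lambda_l(f)=\lambda_{i'}(f)$.
\end{proof}

\begin{claim}\label{clm:box}
Let $|Y|\le e+1$, and suppose that $\lambda$ vanishes on $1_u\cP^e$ for every $u\notin Y$. Then there is a measure $\nu$ supported on $\bx(Y)$ that agrees with $\lambda$ on $\cP^e$ and on $1_u\cP^e$ for every $u\in U$.
\end{claim}

\begin{proof}
Restriction from $\cP^e$ to $\bx(Y)$ is a tensor product of surjections. Its kernel is therefore spanned by products $f\in\cP^e$ in which some factor $f_i$ vanishes on $Y_i$. Such a product equals $\sum_{u\in U_i\setminus Y}1_uf$, so $\lambda$ vanishes on it. Hence $\lambda$ agrees on $\cP^e$ with a measure $\nu$ supported on $\bx(Y)$.

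For $u\notin Y$, both measures vanish on $1_u\cP^e$. For $u\in Y\cap U_i$, the space $1_u\cP^e$ consists of the functions $1_uf$ where $f\in\cP^e$ does not depend on block $i$. Choose $h\in P_i^e$ that agrees with $1_u$ on $Y_i$. Both measures vanish on $(1_u-h)f$, and they agree on $hf\in\cP^e$.
\end{proof}

\paragraph{The code.} Call $\lambda$ \emph{admissible at $u$} if
\begin{enumerate}
\item[(a)] $\lambda(\Phi1_uf)=0$ for every equation $\Phi$ and every $f\in\cP^{d-1}$, and
\item[(b)] if $u$ is public, $\lambda(1_uf)=0$ for every $f\in\cP^d_\pub$.
\end{enumerate}
These conditions involve only the symbol $x(\lambda)_u$. Define
\[ C_0=\{x(\lambda):\ \lambda\text{ is admissible at every }u\}. \]
By Claim~\ref{clm:extend} with $Z=\emptyset$, this is the set of symmetric words whose symbols satisfy (a) and (b). All these linear conditions can be written in tensor bases without listing $\Omega$. So a basis of $C_0$ can be computed in the stated time.

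We will use that $\sum_{u\in U_1}1_u=1$ and that block $1$ is public. In particular, condition (a) at every $u$ implies that $\Phi\lambda$ vanishes on $\cP^{d-1}$. Condition (b) at every $u$ implies that $\lambda$ vanishes on $\cP^d_\pub$.

\paragraph{Property (i).} Let $\lambda$ be admissible everywhere, and suppose that the support $Y$ of $x(\lambda)$ has size at most $d$. Take $\nu$ from Claim~\ref{clm:box} with $e=d$. For each equation $\Phi$, the measure $\Phi\nu$ vanishes on $\cP^{d-1}$, so it is zero by Fact~\ref{fact:interp}. Thus $\nu$ is supported on $X$. Its projection to the public blocks vanishes on $\cP^d_\pub$, so that projection is zero too. Projection is injective on $X$, and hence $\nu=0$.

It follows that $\lambda$ vanishes on $1_u\cP^d$ for every $u$. Now fix $u$. The measure $1_u\lambda$ vanishes on $1_v\cP^d$ for $v\notin Y$, because $x(\lambda)_v=0$. It also vanishes on $\cP^d$. By Claim~\ref{clm:box} and Fact~\ref{fact:interp}, it vanishes on $1_v\cP^d$ for every $v$. So $x(\lambda)=0$.

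\paragraph{Property (ii).} The word $z$ is symmetric outside $Z$. By Claim~\ref{clm:extend}, it agrees outside $Z$ with some $x(\lambda)$, and $\lambda$ is admissible at every $u\notin Z$. We restore condition (a) and then condition (b).

For each equation $\Phi$, apply Claim~\ref{clm:box} to $\Phi\lambda$ with $Y=Z$ and $e=d-1$. This gives a measure $\nu_\Phi$ on $\bx(Z)$ that agrees with $\Phi\lambda$ on $\cP^{d-1}$ and on every $1_u\cP^{d-1}$. For equations $\Phi,\Phi'$ and $f\in\cP^{d-2}$,
\[ \nu_\Phi(\Phi'f)=\lambda(\Phi\Phi'f)=\nu_{\Phi'}(\Phi f),\qquad \nu_\Phi(\Phi f)=\lambda(\Phi f)=\nu_\Phi(f). \]
Since $|Z|\le d-1$, Fact~\ref{fact:interp} gives the pointwise identities $\Phi'\nu_\Phi=\Phi\nu_{\Phi'}$ and $\Phi\nu_\Phi=\nu_\Phi$.

Define $\nu(a)=\nu_\Phi(a)$ for any equation $\Phi$ with $\Phi(a)=1$, and $\nu(a)=0$ if there is no such equation. The first identity shows that $\nu$ is well defined, and the second shows that $\Phi\nu=\nu_\Phi$ for every $\Phi$. Hence $\lambda'=\lambda-\nu$ satisfies (a) at every $u$. As $\nu$ is supported on $\bx(Z)$, the word $x(\lambda')$ still agrees with $z$ outside $Z$.

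Next apply Claim~\ref{clm:box} to the product of the public lists and the projection of $\lambda'$, with $e=d$. This gives a measure $\mu$ on $\prod_{i\le b}Z_i$ that agrees with $\lambda'$ on $\cP^d_\pub$ and on $1_u\cP^d_\pub$ for every public $u$. For a public equation $\Phi$, the measure $\Phi\mu$ vanishes on $\cP^{d-1}_\pub$ by (a), so it is zero. Thus $\mu$ is supported on $T$, and we may put
\[ \lambda''=\lambda'-\sum_{t\in T}\mu(t)\,\delta_{a(t)}. \]
The subtracted measure is supported on $X$, so (a) is preserved. Its projection is $\mu$, so (b) now holds everywhere. It has at most $|Z|^B$ atoms, and each atom changes $B$ symbols. Therefore $x(\lambda'')\in C_0$ differs from $z$ in at most $|Z|+B|Z|^B$ coordinates.

\paragraph{Property (iii).} By linear algebra, find a symmetric word $y$ that satisfies (a) and has
\[ y_u(1_uf)=1_u(t)f(t)\qquad\text{for all public $u$ and all }f\in\cP^d_\pub. \]
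Such a word exists, because $x(\delta_{a(t)})$ is one. Then $c=y-x(\delta_{a(t)})$ lies in $C_0$. The word $x(\delta_{a(t)})$ is nonzero exactly at the coordinates $(i,a(t)_i)$. \qed

\subsubsection{Proof of Main Lemma~\ref{lem:main}}\label{sec:levels}

A random subset of $U$ is \emph{$4$-wise independent of density $p$} if any at most four distinct elements belong to it independently, each with probability $p$.

\begin{fact}\label{fact:sample}
Let $S$ be such a subset.
\begin{enumerate}
\item $S$ meets any fixed set of size at least $1/p$ with probability at least $1/2$.
\item For any event $A$ with $\Pr[A]\le1/8$, at most $8/p$ elements $u$ have $\Pr[A\mid u\in S]\ge1/4$.
\end{enumerate}
\end{fact}

\begin{proof}
For a fixed set of size $m$, the number $I$ of its elements in $S$ has mean $mp$ and variance at most $mp$. The first item follows from $\Pr[I>0]\ge\mathbb E[I]^2/\mathbb E[I^2]$. For the second, let the set consist of all such $u$. By Cauchy--Schwarz, $mp/8\le\mathbb E[1_A(I-mp)]\le\sqrt{mp/8}$, so $mp\le8$.
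\end{proof}

\paragraph{The system.} Put $p_0=1$. For $\ell\ge0$, let $\rho_{\ell+1}$ be the largest power of $1/2$ that is at most $1/(16\,\psi(48/p_\ell^2))$, and put $p_{\ell+1}=p_\ell^2\rho_{\ell+1}$. Finally let $d=48/p_L^2$. These numbers depend only on $B$ and $L$, and $p_\ell\le4^{-\ell}/B$ for $\ell\ge1$.

Let $\mathcal Q_\ell$ be a multiset of $(2Md)^{O(1)}$ subsets of $U$ whose uniform distribution is $4$-wise independent of density $\rho_\ell$. For example, embed $U$ in a binary field of size at least $1/\rho_\ell$. For each polynomial of degree at most $3$, take the set of points where its value starts with $\log(1/\rho_\ell)$ zeros.

The variables of $\cS$ are called \emph{nodes}. Each has a level and an underlying subset of $U$. Level $0$ has a single node, with set $U$. The set of nodes at level $\ell+1\le L$ is
\[ \cN_{\ell+1}=\cN_\ell\times\cN_\ell\times\mathcal Q_{\ell+1}. \]
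The node $(S,S',Q)$ has \emph{parents} $S,S'$ and underlying set $S\cap S'\cap Q$. We use the same letter for a node and its set. A uniformly random node of level $\ell$ is $4$-wise independent of density $p_\ell$.

The alphabet of a node $S$ is $C_0|_S$. Each node of level $\ell\ge1$ has a check that its value agrees, on its own set, with the values of both parents. This check is repeated $2^\ell|\cN_L|/|\cN_\ell|$ times. The solutions are exactly the assignments $\bar c=(c|_S)_S$ with $c\in C_0$, and there are $(2Md)^{O(2^L)}$ checks.

Let $W=\sum_{\ell=1}^L2^\ell$, so that $2^L\le W<2^{L+1}$. Nodes of the same level have equal weight. The total weight of level $\ell$ lies between $2^\ell/(3W)$ and $5\cdot2^\ell/(3W)$.

\paragraph{Distance and the received word.} A nonzero $c\in C_0$ has more than $1/p_L$ nonzero coordinates. By Fact~\ref{fact:sample}, it is nonzero on at least half of the nodes of level $L$. Hence $\|\bar c\|\ge1/12$.

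Given $y$, put $\bar y_S=y|_S$ if this lies in $C_0|_S$, and $\bar y_S=0$ otherwise. Suppose that $y$ differs from $c$ in at most $B$ coordinates. A node of level $\ell\ge1$ contains one of them with probability at most $Bp_\ell\le4^{-\ell}$. Thus
\[ \|\bar y-\bar c\|\le\frac5{3W}\sum_{\ell\ge0}2^\ell4^{-\ell}\le4\cdot2^{-L}. \]

\paragraph{Soundness.} Fix an assignment $x$, and let $\tau_\ell$ be the fraction of checks of level $\ell$ that fail. Put $V=\sum_{\ell=1}^L2^\ell\tau_\ell$, so that $\rej(x)=V/W$. For $c\in C_0$, let $\err_\ell(c)$ be the fraction of nodes $S$ of level $\ell$ with $x_S\ne c|_S$.

\begin{claim}\label{clm:start}
If $\ell+2\le L$ and $\tau_{\ell+1},\tau_{\ell+2}\le1/200$, then some $c\in C_0$ has $\err_{\ell+2}(c)\le1/4$.
\end{claim}

\begin{proof}
Write $p=p_\ell$ and $\rho=\rho_{\ell+1}$, and let $S,S'$ be independent random nodes of level $\ell$. Call them \emph{close} if $x_S$ and $x_{S'}$ differ at fewer than $1/\rho$ points of $S\cap S'$. If they are not close, then by Fact~\ref{fact:sample} the check of $(S,S',Q)$ fails for at least half of the sets $Q$. So they fail to be close with probability at most $1/100$. Call $S$ \emph{good} if it is close to at least $7/8$ of the nodes $S'$. By Markov's inequality, $S$ is good with probability at least $0.92$.

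Let $z_u$ be a most frequent value of $x_{S'}(u)$ among the nodes $S'\ni u$. We first show that for good $S$,
\begin{equation}\label{eq:good}
|\{u\in S:\ x_S(u)\ne z_u\}|\ \le\ k:=\frac{12}{p\rho}.
\end{equation}
Let $A$ be the event that $S'$ is not close to $S$. By Fact~\ref{fact:sample}, all but $8/p$ elements $u$ satisfy $\Pr[A\mid u\in S']<1/4$. Take such a $u\in S$ with $x_S(u)\ne z_u$. Since $z_u$ is a most frequent value, $\Pr[x_{S'}(u)\ne x_S(u)\mid u\in S']\ge1/2$. So with probability at least $p/4$, the node $S'$ is close to $S$, contains $u$, and disagrees with $S$ at $u$. These probabilities sum to at most $1/\rho$, by the definition of closeness. Hence there are at most $4/(p\rho)$ such $u$, and \eqref{eq:good} follows.

Call a pair $\{u,v\}$ \emph{bad} if no codeword agrees with $z$ at both points. Let $\mathcal M$ be a maximal family of disjoint bad pairs, and let $Z$ be their union. Each single symbol $z_u$ comes from a codeword, so $z$ is consistent outside $Z$.

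Since $x_S\in C_0|_S$, every bad pair inside $S$ contains a point where $x_S$ and $z$ differ. By \eqref{eq:good}, a good $S$ contains at most $k$ pairs of $\mathcal M$. On the other hand, the number of pairs of $\mathcal M$ inside a random $S$ has mean $m=|\mathcal M|p^2$. Its variance is at most $m$, by $4$-wise independence. If $m\ge2k$, Chebyshev's inequality would give $\Pr[S\text{ is good}]\le4/m\le1/6$, which is false. Therefore
\[ |Z|<\frac{4k}{p^2}=\frac{48}{p^3\rho}\le j:=\frac{48}{p_{\ell+1}^2}\le d. \]
By property (ii), some $c\in C_0$ differs from $z$ in at most $\psi(j)$ coordinates. For good $S$, the value $x_S$ then differs from $c|_S$ in at most $k+\psi(j)\le2\psi(j)$ coordinates.

Take a random node of level $\ell+2$. Let $Q'$ be its third component, and let $S$ be the first parent of its first parent. The node agrees with $c$ provided that $S$ is good, the checks of the node and of its first parent pass, and $Q'$ avoids the coordinates where $x_S$ and $c$ differ. Since $Q'$ is independent of $S$,
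\[ \err_{\ell+2}(c)\le0.08+\tau_{\ell+1}+\tau_{\ell+2}+2\psi(j)\rho_{\ell+2}\le0.09+\tfrac18\le\tfrac14. \qedhere \]
\end{proof}

A node agrees with $c$ if its check passes and at least one parent agrees with $c$. The two parents of a random node are independent, so
\[ \err_i(c)\le\tau_i+\err_{i-1}(c)^2. \]
Suppose that $\err_s(c)\le1/4$ and that $\tau_i\le1/200$ for all $i>s$. By induction, $\err_i(c)\le1/4$ for all $i\ge s$. Hence $2^i\err_i(c)\le2^i\tau_i+\frac12\cdot2^{i-1}\err_{i-1}(c)$ for $i>s$. Summing these inequalities gives
\begin{equation}\label{eq:contract}
\sum_{i>s}2^i\err_i(c)\le2V+2^s\err_s(c).
\end{equation}

We now find $c$ with $\Delta(c):=\sum_{i=0}^L2^i\err_i(c)\le2000V$. If every $\tau_i$ is at most $1/200$, let $c$ be the value of the node of level $0$. Then \eqref{eq:contract} with $s=0$ gives $\Delta(c)\le2V$.

Otherwise let $\ell$ be the largest index with $\tau_\ell>1/200$, so that $2^\ell<200V$. If $\ell+2>L$, every $c$ has $\Delta(c)<2^{L+1}\le2^{\ell+2}<800V$. If $\ell+2\le L$, take $c$ from Claim~\ref{clm:start} and apply \eqref{eq:contract} with $s=\ell+2$. This gives
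\[ \Delta(c)\le2^{\ell+3}+2V+2^\ell\le1802V. \]
In all cases $\|x-\bar c\|\le5\Delta(c)/(3W)\le10^4\rej(x)$. \qed

\section{Proofs of Auxiliary Statements}\label{sec:aux}

It remains to prove Proposition~\ref{prop:binary}. The method is that of \cite{GS06}. We give the details because we need linearity, strong soundness and control of the variable weights at the same time. In this section $3\le q\le6$.

\begin{definition}[Gadget]
A \emph{$(q,k)$-gadget} consists of an injective linear encoding $E$ of $\F^k$ by tables, with relative distance at least $1/2$, and a system $\cS_\Lambda$ for every subspace $\Lambda\subseteq(\F^k)^q$. We require the following.
\begin{itemize}
\item $\cS_\Lambda$ is $\gamma$-sound for an absolute constant $\gamma>0$. Its arity is at most $6$, and its arity and number of checks do not depend on $\Lambda$.
\item The variables of $\cS_\Lambda$ include $q$ tables $\mathsf T_1,\dots,\mathsf T_q$. Their entries all have the same weight, and together have weight at least $1/6$.
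\item Restriction to these tables is a bijection from the solutions of $\cS_\Lambda$ onto the set $\{(E(z_1),\dots,E(z_q)):z\in\Lambda\}$.
\end{itemize}
\end{definition}

Suppose that $\cS$ is a $q$-ary system whose alphabets are subspaces of $\F^k$. Its \emph{composition} with a gadget has one table for each variable of $\cS$. For each check of $\cS$, with allowed subspace $\Lambda$, it has a copy of $\cS_\Lambda$ that uses the tables of the variables in that check and fresh auxiliary variables.

An assignment $x$ of $\cS$ is mapped to the following assignment $x^*$. The table of $v$ holds $E(x_v)$. In the copy belonging to a satisfied check, the auxiliary variables complete the tables to a solution. In the other copies they are zero.

\begin{claim}\label{clm:compose}
If $\cS$ is $\epsilon$-sound with distance $\delta$, where $\epsilon\le1$, then the composition is $\Omega(\epsilon)$-sound with distance at least $\delta/12$. The map $x\mapsto x^*$ is a linear bijection between the solution spaces, and $\|x^*-c^*\|\le q\|x-c\|$ for every solution $c$.
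\end{claim}

\begin{proof}
In the composition, both weighted distance and rejection probability are averages of the corresponding quantities over the copies. This and the definition of a gadget give everything except soundness.

Let $y$ be an assignment of the composition with $\rej(y)=\rho$. For each variable $v$ of $\cS$, let $x_v$ be an element of its alphabet whose encoding is nearest to the table of $v$. The average distance of a copy from its nearest solution is at most $\rho/\gamma$. Call a check of $\cS$ \emph{decoded} if this distance is below $1/(24q)$ in its copy. The fraction of checks that are not decoded is at most $\beta=24q\rho/\gamma$.

For a decoded check, each table is at relative distance less than $1/4$ from the corresponding table of the nearest solution. That solution therefore encodes the values of $x$, and $x$ satisfies the check. So $\cS$ has a solution $c$ with $\|x-c\|\le\beta/\epsilon$. If a check is decoded and $x$ agrees with $c$ on it, then the nearest solution of its copy is the restriction of $c^*$. Hence $\|y-c^*\|\le\rho/\gamma+\beta+q\beta/\epsilon=O(\rho/\epsilon)$.
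\end{proof}

\begin{claim}\label{clm:had}
A $5$-ary $(q,k)$-gadget with binary variables can be constructed in time $2^{O(k)}$.
\end{claim}

\begin{proof}
Let $E$ be the Hadamard encoding, and use an auxiliary table $\mathsf A$ indexed by the dual space of $\Lambda$. A check chooses uniformly $i\le q$, $\alpha\in\F^k$ and $\beta,\beta'\in(\F^k)^q$. Let $\alpha_i$ denote $\alpha$ placed in position $i$. Regard $\alpha_i,\beta,\beta'$ as functionals on $\Lambda$. The check verifies
\[ \mathsf A(\beta)+\mathsf A(\beta')=\mathsf A(\beta+\beta'),\qquad \mathsf T_i(\alpha)=\mathsf A(\beta)+\mathsf A(\beta+\alpha_i). \]
If the rejection probability is $\rho$, then by linearity testing \cite{BLR93}, $\mathsf A$ is $O(\rho)$-close to evaluation at some $z\in\Lambda$. The second equation shows that the tables $\mathsf T_i$ are on average $O(\rho)$-close to $E(z_i)$.
\end{proof}

For the other gadget we use the line--point test.

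\begin{theorem}[\cite{ALMSS98,FS95}]\label{thm:ldt}
There are absolute constants $\rho_0,c_0>0$ with the following property. Let $\K$ be a finite field with $|\K|\ge c_0D^3$, let $\mathsf A:\K^\mu\to\K$, and for $\xi,\xi'\in\K^\mu$ let $P_{\xi,\xi'}$ be a univariate polynomial of degree at most $D$. If
\[ \Pr_{\xi,\xi',\sigma}\bigl[P_{\xi,\xi'}(\sigma)\ne\mathsf A(\xi+\sigma\xi')\bigr]\le\rho\le\rho_0, \]
then $\mathsf A$ is $2\rho$-close to a polynomial of total degree at most $D$.
\end{theorem}

For small enough $\rho_0$ and large enough $c_0$, the same holds for vector-valued functions, with $4\rho$ in place of $2\rho$. To see this, apply the theorem to each linear combination of the components. By unique decoding, the resulting polynomial depends linearly on the combination. Now average over the combinations.

\begin{claim}\label{clm:rm}
A $6$-ary $(q,k)$-gadget whose alphabets have dimension $(\log(k+2))^{O(1)}$ can be constructed in time $(k+2)^{O(1)}$.
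\end{claim}

\begin{proof}
Let $h=\max(2q,\lceil\log k\rceil)$, and let $m\ge1$ be least with $h^m\ge k$. Put $\mu=2m+1$, $D=2\mu h$ and $s=2mh+1$. Let $\K$ be a field of characteristic $2$ and size $\Theta((sD)^3)$, with a large enough implied constant. Then $|\K|=h^{O(1)}$ and $|\K|^\mu=(k+2)^{O(1)}$.

Fix $I\subseteq\K$ of size $h$. Regard $z\in\F^k$, padded with zeros, as a function on $I^m$. Let $E(z)$ be the table on $\K^m$ of its extension with individual degrees less than $h$.

\emph{Identities.} Functions $Z_1,\dots,Z_q:I^m\to\K$ form a padded element of $\Lambda$ exactly when they satisfy $Z_i(x)^2=Z_i(x)$ for all $i,x$, together with at most $qh^m$ linear equations. As $h\ge2q$, we can index all these conditions by $y\in I^{m+1}$ and write them as
\begin{equation}\label{eq:conds}
\sum_{x\in I^m}\sum_{i\le q}\bigl(\alpha_i(y,x)Z_i(x)+\beta_i(y,x)Z_i(x)^2\bigr)=0.
\end{equation}
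Extend $\alpha_i$ and $\beta_i$ to polynomials on $\K^\mu$ with individual degrees less than $h$.

Let $\kappa_c$, for $c\in I$, be the Lagrange polynomials of $I$. Let $x^{j\gets c}$ be $x$ with its $j$-th entry replaced by $c$. For a tuple $\Psi=(Z_1,\dots,Z_q,G_0,\dots,G_m)$ of polynomials in $\xi=(y,x)$ of total degree at most $D$, consider the identities
\begin{align*}
Z_i(y,x)&=\sum_{c\in I}\kappa_c(x_j)\,Z_i(0,x^{j\gets c}) &&(i\le q,\ 1\le j\le m),\\
G_m(\xi)&=\sum_{i\le q}\bigl(\alpha_i(\xi)Z_i(\xi)+\beta_i(\xi)Z_i(\xi)^2\bigr),\\
G_{j-1}(y,x)&=\sum_{c\in I}G_j(y,x^{j\gets c}) &&(1\le j\le m),\\
G_0(\xi)&=0.
\end{align*}
The first line says that each $Z_i$ is independent of $y$ and has individual degrees less than $h$. The next two lines determine the $G_j$, whose degrees are then at most $D$. They make $G_0$ the low-degree extension of the left side of \eqref{eq:conds}. So the tuples that satisfy all the identities correspond bijectively to the elements of $\Lambda$.

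Each identity has degree at most $3D$. At a given $\xi$, the identities are $\F$-linear conditions on the values of $\Psi$ at $s$ points, namely $\xi$, the points $(0,x^{j\gets c})$ and the points $(y,x^{j\gets c})$. Fix distinct $\sigma_0,\dots,\sigma_s\in\K$. For $\xi,\xi'\in\K^\mu$, let $\Gamma_{\xi,\xi'}$ be the curve of degree at most $s$ that passes through $\xi'$ at $\sigma_0$ and through these $s$ points at $\sigma_1,\dots,\sigma_s$.

\emph{The system.} Besides the tables $\mathsf T_i$, there is a table $\mathsf A:\K^\mu\to\K^{q+m+1}$, meant to hold $\Psi$. For each pair $(\xi,\xi')$ there are two more variables. The line variable is a tuple of univariate polynomials of degree at most $D$. The curve variable is a tuple of univariate polynomials of degree at most $sD$ whose values at $\sigma_1,\dots,\sigma_s$ satisfy the identities at $\xi$.

A check chooses uniformly $\xi=(y,x)$, $\xi'$, $i\le q$, $\sigma\in\K$ and $\sigma'\in\K\setminus\{\sigma_1,\dots,\sigma_s\}$. It verifies that
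\begin{itemize}
\item the line variable at $\sigma$ equals $\mathsf A(\xi+\sigma\xi')$;
\item the curve variable at $\sigma'$ equals $\mathsf A(\Gamma_{\xi,\xi'}(\sigma'))$;
\item $\mathsf T_i(x)$ equals the $i$-th component of $\mathsf A(\xi)$.
\end{itemize}
This uses six slots, and each of the three positions read in $\mathsf A$ is uniformly distributed. A tuple $\Psi$ that satisfies the identities gives a solution by restriction to points, lines and curves.

\emph{Soundness.} Let the rejection probability be $\rho$. We may assume that $\rho$ is below a small absolute constant, since weighted distances are at most $1$. By Theorem~\ref{thm:ldt}, $\mathsf A$ is $4\rho$-close to a tuple $\Psi$ of degree at most $D$.

A line or curve variable that differs from the restriction of $\Psi$ differs from it at half or more of the tested parameters. So at most a $10\rho$ fraction of each kind differ. If $\Psi$ violated an identity, it would do so at more than half of the points $\xi$. For these $\xi$, the restriction of $\Psi$ is not an allowed value of any curve variable, which is impossible when $10\rho<1/2$. Hence $\Psi$ corresponds to some $z\in\Lambda$. The last test shows that the tables $\mathsf T_i$ are on average $5\rho$-close to $E(z_i)$. The assignment is thus within $10\rho$ of the solution given by $z$. Taking $\rho=0$ shows that there are no other solutions.
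\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Let $k$ bound the dimensions of the alphabets. Compose twice with the gadget of Claim~\ref{clm:rm}, which reduces the dimensions to $(\log\log(k+16))^{O(1)}$. Then compose with the gadget of Claim~\ref{clm:had}. By Claim~\ref{clm:compose}, we obtain in polynomial time a $5$-ary system on binary variables. It is $\epsilon'$-sound and has distance at least $\delta_1$, for absolute constants $\epsilon',\delta_1>0$. The maps on assignments increase the distance to a solution by at most a constant factor.

We now reduce the degree as in \cite{PY91}. Let the $n_1$ slots of this system be the coordinates of the code. Each check contributes at most five parity checks on its own slots. On the slots occupied by each variable, place an explicit bounded-degree graph in which every set containing at most half of the vertices has at least as many outgoing edges as vertices. Add an equality check for each edge. Let $H_1$ be the resulting matrix. Its row and column weights are bounded.

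An assignment is mapped to a word by copying each variable to its slots. This turns weighted distance into relative Hamming distance, and maps the solutions onto $\ker H_1$.

Given any word $y$, let $x$ assign to each variable the majority value of its slots. The number of slots where $y$ differs from the copy of $x$ is at most the number of violated equality checks. Any check failed by $x$ either contains such a slot or has a parity check violated by $y$. So $x$ fails at most $|H_1y|$ of the $n_1/5$ checks. Therefore
\[ \dist(y,\ker H_1)\le|H_1y|+\frac{n_1\rej(x)}{\epsilon'}\le\Bigl(1+\frac5{\epsilon'}\Bigr)|H_1y|. \]
Finally, repeating every check $m$ times before the degree reduction multiplies the length by $m$ and changes none of the constants.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.
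\bibitem{BS06} E. Ben-Sasson and M. Sudan. Robust locally testable codes and products of codes. \emph{Random Struct. Algorithms} 28(4), 2006.
\bibitem{BMT78} E. Berlekamp, R. McEliece and H. van Tilborg. On the inherent intractability of certain coding problems. \emph{IEEE Trans. Inf. Theory} 24(3), 1978.
\bibitem{BLR93} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47(3), 1993.
\bibitem{BN90} J. Bruck and M. Naor. The hardness of decoding linear codes with preprocessing. \emph{IEEE Trans. Inf. Theory} 36(2), 1990.
\bibitem{CW07} Q. Cheng and D. Wan. On the list and bounded distance decodability of Reed--Solomon codes. \emph{SIAM J. Comput.} 37(1), 2007.
\bibitem{CFK15} M. Cygan, F. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
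\bibitem{DLB21} N. Delfosse, V. Londe and M. Beverland. Toward a Union-Find decoder for quantum LDPC codes. arXiv:2103.08049.
\bibitem{DELLM22} I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes. Locally testable codes with constant rate, distance, and locality. \emph{STOC} 2022. arXiv:2111.04808.
\bibitem{DG15} I. Dinur and V. Guruswami. PCPs via the low-degree long code and hardness for constrained hypergraph coloring. \emph{Israel J. Math.} 209, 2015.
\bibitem{DR06} I. Dinur and O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36(4), 2006.
\bibitem{DMS03} I. Dumer, D. Micciancio and M. Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inf. Theory} 49(1), 2003.
\bibitem{FS95} K. Friedl and M. Sudan. Some improvements to total degree tests. \emph{ISTCS} 1995.
\bibitem{GS06} O. Goldreich and M. Sudan. Locally testable codes and PCPs of almost-linear length. \emph{J. ACM} 53(4), 2006.
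\bibitem{KS14} S. Khot and R. Saket. Hardness of coloring 2-colorable 12-uniform hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colors. \emph{FOCS} 2014.
\bibitem{KL26} S. Kudria and J. Luo. Hardness of unique shortest vectors and bounded distance decoding. arXiv:2611.09497.
\bibitem{PK22} P. Panteleev and G. Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. \emph{STOC} 2022.
\bibitem{PY91} C. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43(3), 1991.
\bibitem{SS96} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory} 42(6), 1996.
\bibitem{Spi96} D. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inf. Theory} 42(6), 1996.
\bibitem{VV86} L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
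\bibitem{Vid11} M. Viderman. A combination of testability and decodability by tensor products. arXiv:1105.5806.
\end{thebibliography}

\end{document}
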